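\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hoh}{\mathrm{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
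\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{$\cO$-acyclic varieties with torsion-free cohomology\\ and the index problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $W$ be a smooth projective variety over the function field of a complex curve, with $\Hoh^i(W,\cO_W)=0$ for $i>0$. Ottem and Suzuki showed that $W$ need not have a zero-cycle of degree one. Their examples have torsion in their geometric cohomology, and their proof uses it. Here the torsion-free case is settled in every dimension at least three. A threefold of index $2$ over $\CC(t)$ is constructed which, geometrically, is $\cO$-acyclic and simply connected, has torsion-free integral cohomology, and has $\CH_0=\ZZ$. It is isotrivial and is defined over $\Qbar(t)$. As a corollary, there is a smooth family of such threefolds over an elliptic curve in which every multisection has even degree. In dimension two, the index is shown to be $1$ in the torsion-free case, except possibly for surfaces of general type.

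\paragraph{Key Words}
Index, zero-cycles, function fields of curves, bidouble covers, integral Hodge conjecture.

\paragraph{Mathematics Subject Classification 2020}
Primary: 14C25, 14G05. Secondary: 14C30, 14D06, 14J30.
\end{abstract}

\section{Introduction}

\begin{hypothesis}
The letter $K$ always stands for the function field of a complex curve. The field $\Qbar$ is viewed inside $\CC$, and topological statements about a variety over $\Qbar$ refer to its complex points.
\end{hypothesis}

\begin{definition}
Let $W$ be a smooth, projective, geometrically connected variety over a field. Its index, $\ind(W)$, is the positive generator of the image of the degree map $\CH_0(W)\to\ZZ$. The variety $W$ is $\cO$-acyclic if $\Hoh^i(W,\cO_W)=0$ for all $i>0$.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm:main}
There are smooth, projective, geometrically connected threefolds $W$ over $\Qbar(t)$ and $Y$ over $\Qbar$ with these properties:
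\begin{enumerate}
\item \textbf{isotriviality}: $W$ and $Y$ become isomorphic over a finite extension of $\Qbar(t)$;
\item \textbf{acyclicity}: $Y$ is $\cO$-acyclic, and $\CH_0(Y_\CC)=\ZZ$;
\item \textbf{topology}: $Y$ is simply connected, and $\Hoh^i(Y,\ZZ)$ is torsion-free for all $i$;
\item \textbf{index}: $\ind(W_{\CC(t)})=2$.
\end{enumerate}
In particular, over every $K$ and in every dimension at least $3$, there is an $\cO$-acyclic variety of index $2$ that is geometrically simply connected with torsion-free cohomology.
\end{theorem}

The first property holds by construction (Definition~\ref{def:twist}). The \textbf{acyclicity} and \textbf{topology} properties are Propositions~\ref{prop:acyclic} and~\ref{prop:topology}, and the \textbf{index} property is Theorem~\ref{thm:index}. For the last assertion, write $K$ as an extension of $\CC(t)$ of odd degree, which preserves index $2$, and multiply $W_K$ by a projective space.

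Standard facts about elliptic surfaces give a complement, proven as Theorem~\ref{thm:surfaces}.

\begin{theorem}\label{thm:intro2}
Let $S$ be an $\cO$-acyclic surface over $K$ whose geometric N\'eron--Severi group is torsion-free. If $S$ is not of general type, then $\ind(S)=1$.
\end{theorem}

Both theorems concern the torsion-free case of the next question. It is the version for zero-cycles of a question about rational points that Serre put to Grothendieck \cite[p.~152]{GS}; see \cite[Question~7.9]{CTV} and \cite[Question~1.1]{OS2}.

\begin{question}[Index Problem]\label{q:index}
Does every $\cO$-acyclic variety over $K$ have index $1$?
\end{question}

The following is known:
\begin{itemize}
\item rationally connected varieties over $K$ have rational points, by Graber, Harris, and Starr \cite{GHS};
\item Enriques surfaces over $K$ need not have rational points, by Graber, Harris, Mazur, and Starr \cite{GHMS}, with further examples by Lafon \cite{La} and Starr \cite{St};
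\item an $\cO$-acyclic variety has index $1$ over each completion of $K$, by Colliot-Th\'el\`ene and Voisin \cite[Proposition~7.3]{CTV} and by Esnault, Levine, and Wittenberg \cite{ELW};
\item an $\cO$-acyclic variety of index greater than $1$ gives a counterexample to the integral Hodge conjecture for one-cycles \cite[Theorem~7.6]{CTV};
\item Question~\ref{q:index} has a negative answer for Enriques surfaces and for analogues in every even dimension, by Ottem and Suzuki \cite{OS2}.
\end{itemize}

The varieties in the last item have geometric fundamental group $\ZZ/2$. Colliot-Th\'el\`ene and Voisin had singled out families of $\cO$-acyclic surfaces without torsion \cite[Theorems~7.7 and~8.21]{CTV}, and Ottem and Suzuki point out that their examples are not of this kind. Theorem~\ref{thm:main} shows that, from dimension three on, excluding torsion does not restore a positive answer. The case of surfaces of general type is not decided here.

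The closest earlier work is that of Ottem and Suzuki. The threefold $Y$ is a pencil of Enriques surfaces, a variant of the degeneracy loci in \cite{OS1,OS2}, and its topology is computed by their method. Combining a congruence obtained by specialization with monodromy on exceptional planes is also their idea, as is the use of Hilbert irreducibility to descend to a number field. Specialization arguments of this kind go back to Koll\'ar \cite{Ko}.

In \cite{OS2} the pencil is the total space of the family. Here it is the fiber, and two further ingredients are needed. The first is a twist by a finite group, which converts the parity of the degree of a multisection into the parity of its intersection with the exceptional planes (Lemma~\ref{lem:degree}). The second is a local degeneration, compatible with the group, in which eight exceptional planes collide (Lemma~\ref{lem:eight}).

\section{Tetrahedral nets of conics}

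Let
\begin{equation*}
G=\{\diag(a_1,a_2,a_3): a_i^4=1,\ a_1a_2a_3=1\}\cong(\ZZ/4)^2,
\end{equation*}
let $c$ be a cyclic permutation matrix of order $3$, and let $H=G\rtimes\langle c\rangle$. This is a group of $48$ monomial matrices. Squaring all entries is a homomorphism from $H$ onto the tetrahedral group $T\subset\mathrm{SO}_3$, of order $12$. The image of $G$ is the Klein four-group $A\subset T$, and the kernel is $G[2]$.

Let $m$, $y$, and $z$ be three sets of coordinates on $\CC^3$. The group $H$ acts tautologically on $z$, and through $T$ on $m$ and $y$. Set
\begin{equation*}
C=\{m_1^2+m_2^2+m_3^2=0\}\subset\PP^2_m,\qquad X=C\times\PP^2_y,\qquad M=\cO_X(49,2).
\end{equation*}
Here $\cO_C(1)$ is the restriction of $\cO_{\PP^2}(1)$, so it has degree $2$ on $C\cong\PP^1$. Any larger odd number would do in place of $49$. The action of $T$ on $C$ is faithful. Write $C^\circ$ for the open set on which it is free.

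\begin{definition}
Let $V$ be the vector space of triples $q=(q_1,q_2,q_3)\in\Hoh^0(X,M)^3$ such that
\begin{equation*}
q(\tau m,\tau y)=\tau q(m,y)\quad\text{for all }\tau\in T.
\end{equation*}
For $q\in V$, let $D_i\subset X$ be the zero scheme of $q_i$, and let $\Lambda=D_1\cap D_2\cap D_3$. The points of $\Lambda$ are the \emph{base points} of $q$. Call $q$ \emph{good} if
\begin{enumerate}
\item the $D_i$ are smooth divisors and $D_1+D_2+D_3$ has simple normal crossings;
\item the projection $\Lambda\to C$ is injective, with image in $C^\circ$.
\end{enumerate}
\end{definition}

The space $V$ is defined over $\QQ$. A good triple has $M^3=3\cdot 98\cdot 4=12\cdot 98$ base points, and they form $98$ free $T$-orbits.

\begin{lemma}\label{lem:interpolation}
Let $\Delta\subset C$ be a $T$-stable subscheme of length at most $99$. Every equivariant triple of sections of $M$ on $\Delta\times\PP^2$ extends to an element of $V$. In particular, if $\Delta_0\subset C^\circ$ has length at most $8$ and its support meets each orbit at most once, then
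\begin{equation*}
V\longrightarrow\Hoh^0(\Delta_0\times\PP^2,M)^3
\end{equation*}
is surjective.
\end{lemma}
\begin{proof}
Since $\cO_C(49)$ has degree $98$, the restriction $\Hoh^0(X,M)\to\Hoh^0(\Delta\times\PP^2,M)$ is surjective. Average over $T$. For the second claim, take $\Delta$ to be the disjoint union of the twelve translates of $\Delta_0$.
\end{proof}

\begin{proposition}\label{prop:good}
A general $q\in V$ is good.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:interpolation}, evaluation at any point of $C^\circ\times\PP^2$ maps $V$ onto $\CC^3$. So, for each $J\subset\{1,2,3\}$, the common zero scheme of $(q_j)_{j\in J}$ in $V\times C^\circ\times\PP^2$ is smooth of codimension $|J|$. Generic smoothness gives condition (1) over $C^\circ$.

Pairs of distinct points in a common fiber over $C^\circ$ form a variety of dimension $5$. By the same lemma, each pair imposes $6$ independent conditions on $V$. Hence a general $q$ has at most one base point in each such fiber.

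It remains to show, for each of the finitely many $m\in C\setminus C^\circ$, that a general $q$ has no base point on $\{m\}\times\PP^2$ and satisfies (1) at each point of this plane. These conditions are open, so one example suffices for each $m$. After translating $m$, its stabilizer is generated by $\sigma=\diag(1,-1,-1)$ or by $c$.

In the first case $m_1=0$, and $s=m_1/m_2$ is a local coordinate on $C$. Write $q_i=m_2^{49}f_i(s,y)$. Equivariance under $\sigma$ says that $f_1$ is odd and that $f_2$ and $f_3$ are even under
\begin{equation}\label{eq:sigma}
(s,y_1,y_2,y_3)\longmapsto(-s,y_1,-y_2,-y_3).
\end{equation}
By Lemma~\ref{lem:interpolation}, any such triple can be prescribed modulo $s^2$. Take
\begin{equation*}
f_1=y_1y_2+sy_3^2,
\end{equation*}
and take $f_2$ and $f_3$ general in the span of $y_1^2$, $y_2^2$, $y_3^2$, and $y_2y_3$. Then $D_1$ is smooth along $s=0$, and it meets this plane in two lines. The span has no base points. So, by Bertini's theorem, $f_2$ and $f_3$ define smooth conics which, together with the two lines, form a normal crossing curve. This gives the required conditions.

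In the second case, an equivariant triple on the plane consists of an arbitrary quadric and certain non-zero multiples of its two cyclic shifts. Take the quadric $y_1^2+y_2^2+2y_3^2$. The three conics are then diagonal, and their coefficient matrix is, up to scaling and ordering its rows, the circulant with first row $(1,1,2)$. All minors of this matrix are non-zero. Thus the conics are smooth, are pairwise transverse, and have no common point.
\end{proof}

Fix a dense open subset $V^\circ\subset V$, defined over $\QQ$, consisting of good triples.

\begin{lemma}\label{lem:incidence}
Let $I\to V^\circ$ be the finite \'etale cover whose fiber over $q$ is the set of ordered $8$-tuples of base points lying in distinct $T$-orbits. Then $I$ is geometrically irreducible.
\end{lemma}
\begin{proof}
Let $\Omega\subset X^8$ be the open set of tuples whose images in $C$ lie in eight distinct free orbits. By Lemma~\ref{lem:interpolation},
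\begin{equation*}
\{(q,x_1,\dots,x_8)\in V\times\Omega: q(x_1)=\dots=q(x_8)=0\}
\end{equation*}
is a vector bundle over $\Omega$. By condition (2), $I$ is the open subset of this bundle lying over $V^\circ$.
\end{proof}

\section{Topology of bidouble covers}

In this section $q$ is a good triple, and the ground field is $\CC$.

\begin{definition}\label{def:Y}
Let $Y\subset X\times\PP^2_z$ be the subscheme defined by
\begin{equation*}
\operatorname{rank}\begin{pmatrix}q_1&q_2&q_3\\ z_1^2&z_2^2&z_3^2\end{pmatrix}\le 1.
\end{equation*}
Let $u$ be the section of $\cO_Y(49,2,-2)$ determined by
\begin{equation}\label{eq:u}
q_i=uz_i^2\qquad(i=1,2,3),
\end{equation}
and let $E$ be its zero scheme.
\end{definition}

The group $H$ preserves $Y$ and $u$. On the chart $z_1=1$, the equations of $Y$ are $q_2=q_1z_2^2$ and $q_3=q_1z_3^2$, and $u=q_1$. Where $q_1\neq0$, smoothness follows from condition (1). Where $q_1=0$, the point lies over $\Lambda$. There $q_1,q_2,q_3$ are local coordinates on $X$, so $q_1,z_2,z_3$ are local coordinates on $Y$. The other charts are similar. Therefore $Y$ is a smooth threefold, and $E=\Lambda\times\PP^2$ is a reduced disjoint union of planes. Outside $E$, the map $Y\to X$ is a Galois cover with group $G[2]\cong(\ZZ/2)^2$.

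Let $L$ be the line bundle on $X\cong\PP^1\times\PP^2$ with $L^2\cong M$. Define
\begin{equation*}
Z=\{w_1^2=q_1,\ w_2^2=q_2,\ w_3^2=q_3\}
\end{equation*}
in the total space of $L^{\oplus3}$. By condition (1), $Z\to X$ is a tower of three double covers, each branched along a smooth ample divisor. So $Z$ is smooth and connected. The involution $\iota:w\mapsto-w$ has one fixed point over each base point, and no others. Setting $z=[w]$ identifies $Y$ with the quotient by $\iota$ of the blow-up of $Z$ at these points. On the chart above, this double cover of $Y$ is $w_1^2=u$, so its branch divisor is $E$.

\begin{proposition}[\textbf{Acyclicity}]\label{prop:acyclic}
The threefold $Y$ is $\cO$-acyclic, and $\CH_0(Y)=\ZZ$.
\end{proposition}
\begin{proof}
The $\iota$-invariant part of the direct image of $\cO_Z$ on $X$ is $\cO_X\oplus(M^{-1})^{\oplus3}$. Hence
\begin{equation*}
\Hoh^i(Y,\cO_Y)=\Hoh^i(Z,\cO_Z)^\iota=\Hoh^i(X,\cO_X)\oplus\Hoh^i(X,M^{-1})^{\oplus3}.
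\end{equation*}
The last summand vanishes because $\cO_{\PP^2}(-2)$ has no cohomology.

Let $\delta_1,\delta_2,\delta_3$ be the involutions in $G[2]$. Each quotient $Y/\delta_i$ is birational to a variety $\{q_j=v^2q_l\}\subset X\times\mathbb{A}^1_v$ with $j\ne l$. This is a conic bundle over $C\times\mathbb{A}^1$ with smooth generic fiber, so it is rationally connected \cite{GHS}. Consequently, the class of $x+\delta_ix$ in $\CH_0(Y)$ does not depend on the point $x\in Y$. Thus each $\delta_i$ acts by $-1$ on the classes of degree zero. Since $\delta_1\delta_2\delta_3=1$, the group of these classes is killed by $2$. It is also divisible, so it is zero.
\end{proof}

The next lemma is a well-known form of the Lefschetz theorem.

\begin{lemma}\label{lem:lefschetz}
Let $f:Z'\to Z''$ be a double cover of smooth projective threefolds, branched along a smooth ample divisor $D$. Then $f$ induces isomorphisms on $\pi_1$ and on $\Hoh_2(-,\ZZ)$.
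\end{lemma}
\begin{proof}
The ramification divisor $D'$ is ample and maps isomorphically to $D$. The Lefschetz theorem gives the claim for $\pi_1$, and it shows that $\Hoh_2(Z',D')=\Hoh_2(Z'',D)=0$. By duality, the map $\Hoh_3(Z',D')\to\Hoh_3(Z'',D)$ is the trace
\begin{equation*}
\Hoh^3(Z'\setminus D',\ZZ)\longrightarrow\Hoh^3(Z''\setminus D,\ZZ).
\end{equation*}
It is surjective, because $f_*\ZZ\to\ZZ$ is a surjection of local systems on the smooth affine threefold $Z''\setminus D$, where local systems have no $\Hoh^4$. Now apply the five lemma to the homology sequences of the two pairs.
\end{proof}

The following proof is modeled on that of \cite[Lemma~2.7]{OS1}.

\begin{proposition}[\textbf{Topology}]\label{prop:topology}
The threefold $Y$ is simply connected, and $\Hoh^*(Y,\ZZ)$ is torsion-free.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lefschetz}, $Z$ is simply connected and $\Hoh_2(Z,\ZZ)\cong\Hoh_2(X,\ZZ)=\ZZ^2$. So $\iota$ acts trivially on $\Hoh^2(Z,\ZZ)=\ZZ^2$, and $\Hoh^3(Z,\ZZ)$ is torsion-free. The same statements hold for the complement $Z^\circ$ of the finitely many fixed points.

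Put $U=Y\setminus E=Z^\circ/\iota$. Then $\pi_1(U)=\ZZ/2$. The cover $Z^\circ\to U$ ramifies along $E$, so a small loop around $E$ generates this group. That loop is trivial in $Y$, and $\pi_1(U)\to\pi_1(Y)$ is surjective. Hence $Y$ is simply connected.

By Poincar\'e duality and universal coefficients, it is now enough to show that $\Hoh^3(Y,\ZZ)$ is torsion-free. Since $\Hoh^1(E,\ZZ)=0$, the Gysin sequence embeds this group in $\Hoh^3(U,\ZZ)$. In the descent spectral sequence
\begin{equation*}
\mathrm{E}_2^{a,b}=\Hoh^a(\ZZ/2,\Hoh^b(Z^\circ,\ZZ))\Rightarrow\Hoh^{a+b}(U,\ZZ),
\end{equation*}
the terms $\mathrm{E}_2^{3,0}$, $\mathrm{E}_2^{2,1}$, and $\mathrm{E}_2^{1,2}=\mathrm{Hom}(\ZZ/2,\ZZ^2)$ are zero. Thus $\Hoh^3(U,\ZZ)$ embeds in the torsion-free group $\Hoh^3(Z^\circ,\ZZ)$.
\end{proof}

\section{Twisting by an elliptic curve}

Let $\omega$ be a primitive cube root of unity, and let $\widetilde B$ be the elliptic curve over $\Qbar$ with $\widetilde B(\CC)=\CC/\ZZ[\omega]$. The group $G$ is the reduction modulo $4$ of the lattice $\{v\in\ZZ^3:\sum v_i=0\}$. With $\omega$ acting as $c$, this lattice is free of rank one over $\ZZ[\omega]$. So there is an isomorphism
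\begin{equation*}
H\cong\widetilde B[4]\rtimes\langle\omega\rangle.
\end{equation*}
It gives a faithful action of $H$ on $\widetilde B$ in which $G$ acts by translations. Set $B=\widetilde B/G$. This is an elliptic curve, and $\widetilde B/H\cong\PP^1$.

\begin{definition}\label{def:twist}
For a good triple $q$ over $\Qbar$, let $W$ be the generic fiber of
\begin{equation*}
(\widetilde B\times Y)/H\longrightarrow\widetilde B/H=\PP^1,
\end{equation*}
and let $\cY=(\widetilde B\times Y)/G$.
\end{definition}

The variety $W$ is a form of $Y$ over $\Qbar(t)$, split by the function field of $\widetilde B$. The morphism $\cY\to B$ is smooth, its closed fibers are isomorphic to $Y$, and its generic fiber is the base change of $W$ to $\Qbar(B)$.

Since $G$ acts freely on $\widetilde B$, linearized line bundles descend to $\cY$. Let $\lambda$, $\eta$, and $\zeta$ be the line bundles obtained from $\cO(1,0,0)$, $\cO(0,1,0)$, and $\cO(0,0,1)$. The section $u$ descends to a section of
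\begin{equation*}
\cM=\lambda^{49}\otimes\eta^2\otimes\zeta^{-2}.
\end{equation*}
Its divisor is $\cE_1+\dots+\cE_{98}$, where $\cE_j$ is the part coming from the $j$th $T$-orbit of base points.

The parity of $\lambda$ reflects the obstruction in $\Hoh^2(B,\mu_2)$ to lifting the monodromy $\pi_1(B)\to A\subset\mathrm{PGL}_2$ to $\mathrm{SL}_2$. It can be computed directly.

\begin{lemma}\label{lem:degree}
For every curve $\Gamma\subset\cY$,
\begin{equation*}
\deg(\Gamma/B)\equiv\sum_{j=1}^{98}\Gamma\cdot\cE_j\pmod 2.
\end{equation*}
\end{lemma}
\begin{proof}
The right side is $\Gamma\cdot\cM$, which is congruent to $\Gamma\cdot\lambda$. The bundle $\lambda$ is pulled back from the ruled surface $\Sigma=(\widetilde B\times C)/G$ over $B$. So it suffices to prove that $\Gamma\cdot\lambda\equiv\deg(\Gamma/B)$ for one-cycles $\Gamma$ on $\Sigma$. Up to numerical equivalence, these are generated by a fiber and any one section. The degree of $\lambda$ on a fiber is $2$. It remains to find a section on which the degree is odd.

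The group $A=G/G[2]$ acts on the elliptic curve $B_1=\widetilde B/G[2]$ as the group of translations by $2$-torsion points. This action descends to a faithful action on $B_1/\{\pm1\}\cong\PP^1$. Any two injective homomorphisms $A\to\mathrm{PGL}_2(\Qbar)$ are conjugate. Indeed, their images are conjugate, and the normalizer $S_4$ of a Klein four-group induces all of its automorphisms. Hence there is an $A$-equivariant map $B_1\to C$ of degree $2$.

The composite $\widetilde B\to C$ is $G$-equivariant of degree $8$, and its graph descends to a section of $\Sigma$. The degree of $\lambda$ on this section is $8\cdot2/|G|=1$.
\end{proof}

\section{Intersection numbers have the same parity}

Let $k$ be a number field containing $\sqrt{-1}$ over which $\widetilde B$ and the action of $H$ are defined. Choose a $k$-point $P$ of $C^\circ\times\PP^2$, regular parameters $\ell_1,\ell_2,\ell_3$ at $P$, and a trivialization of $M$ near $P$. Quadrics realize all $2$-jets at a point of $\PP^2$. So Lemma~\ref{lem:interpolation}, applied with $\Delta_0$ of length $3$, gives $q^0\in V(k)$ such that
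\begin{equation}\label{eq:squares}
q_i^0\equiv\ell_i^2\pmod{\mathfrak m_P^3}\qquad(i=1,2,3).
\end{equation}
The triple $q^0$ is not good, and nothing is assumed about it away from the orbit of $P$.

Fix a prime $\mathfrak p$ of $k$, not dividing $6$, such that:
\begin{itemize}
\item $\widetilde B$ has good reduction, and $q^0$ is integral at $\mathfrak p$;
\item the reduction $\overline P$ of $P$ has trivial stabilizer in $T$;
\item the $\ell_i$ reduce to regular parameters at $\overline P$, and \eqref{eq:squares} holds for the reduction of $q^0$.
\end{itemize}
All but finitely many primes qualify.

Hilbert's irreducibility theorem is used in the following form \cite{Ek}. If $U$ is a dense open subset of an affine space over $k$, and $I\to U$ is finite \'etale with $I$ geometrically irreducible, then the points of $U(k)$ with connected fiber are dense in $U(k_{\mathfrak p})$. Together with Lemma~\ref{lem:incidence}, this permits the next choice.

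\begin{hypothesis}\label{hyp:q}
From now on, $q\in V^\circ(k)$ is integral at $\mathfrak p$ and is congruent to $q^0$ modulo $\mathfrak p$. Moreover, $\Gal(\Qbar/k)$ acts transitively on the ordered $8$-tuples of base points of $q$ lying in distinct $T$-orbits.
\end{hypothesis}

\begin{lemma}\label{lem:eight}
There is a subset $J\subset\{1,\dots,98\}$ with $8$ elements such that $\sum_{j\in J}\Gamma\cdot\cE_j$ is even for every curve $\Gamma\subset\cY$ over $\Qbar$.
\end{lemma}
\begin{proof}
Fix an embedding of $\Qbar$ in an algebraic closure of $k_{\mathfrak p}$. Let $R$ be the ring of integers in a finite extension of $k_{\mathfrak p}$ over which all base points are rational, and let $\varpi$ be a uniformizer. The same equations as before define schemes $\Lambda_R\subset X_R$ and $Y_R$, and the section $u$. The group $G$ acts freely on the smooth model $\widetilde B_R$. Thus there is a projective $R$-scheme
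\begin{equation*}
\cY_R=(\widetilde B_R\times_RY_R)/G
\end{equation*}
carrying $\lambda$, $\eta$, $\zeta$, $\cM$, and $u$. It need not be flat over $R$.

By \eqref{eq:squares}, the point $\overline P$ is isolated in the special fiber of $\Lambda_R$, with multiplicity $8$. Since $R$ is complete, the connected component $\Lambda_P$ of $\Lambda_R$ through $\overline P$ is local and finite over $R$. It is flat, because $q_1,q_2,q_3,\varpi$ is a system of parameters in the regular local ring of $X_R$ at $\overline P$. The generic fiber of $\Lambda_R$ is reduced, so exactly eight base points specialize to $\overline P$. They lie in distinct $T$-orbits, since $\overline P$ has trivial stabilizer. Let $J$ index these orbits. The set $J$ is unchanged when $R$ is enlarged.

The union of the translates of $\Lambda_P$ is open and closed in $\Lambda_R$, and it is $T$-stable. By \eqref{eq:u}, the zero scheme of $u$ on $Y_R$ is the inverse image of $\Lambda_R$. So the zero scheme of $u$ on $\cY_R$ is a disjoint union $\cE'\sqcup\cE''$ of closed subschemes, where $\cE'$ comes from the translates of $\Lambda_P$. Glue $\cM$ on $\cY_R\setminus\cE''$ to the trivial bundle on $\cY_R\setminus\cE'$ by identifying $u$ with $1$ on the overlap. The result is a line bundle $\cN$, with a section whose zero scheme is $\cE'$. On the generic fiber,
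\begin{equation*}
\cN\cong\cO\Big(\sum_{j\in J}\cE_j\Big).
\end{equation*}

Given $\Gamma$, enlarge $R$ so that $\Gamma$ is defined over its fraction field. The closure of $\Gamma$ in $\cY_R$ is projective and flat over $R$, so $\cN$ has the same degree on its two fibers. It is therefore enough to show that $\cN$ has even degree on every integral curve $\Gamma_0$ in the geometric special fiber of $\cY_R$.

Suppose first that $\Gamma_0\subset\cE'$. Then $\cN$ agrees with $\cM$ on $\Gamma_0$. The inverse image of $\Gamma_0$ under the $G$-cover has finite image in the special fiber of $X_R$. Hence $\Gamma_0\cdot\lambda=\Gamma_0\cdot\eta=0$, and
\begin{equation*}
\Gamma_0\cdot\cN=-2\,\Gamma_0\cdot\zeta.
\end{equation*}

Suppose next that $\Gamma_0\not\subset\cE'$. Then $\Gamma_0\cdot\cN$ is the sum of the orders of $u$ at those points of the normalization of $\Gamma_0$ that map to $\cE'$. At such a point, lift the formal branch through the \'etale $G$-cover. This gives a formal arc $(x,z)$ in the special fiber of $Y_R$ along which $u$ is not identically zero. After applying an element of $H$, the arc $x$ is centered at $\overline P$. One of the coordinates $z_i$ is a unit along the arc, so \eqref{eq:u} gives
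\begin{equation*}
\ord u=\min_i\ord q_i^0(x).
\end{equation*}
In particular, $x$ is not constant. Put $e=\min_i\ord\ell_i(x)$, so that $1\le e<\infty$. By \eqref{eq:squares}, $q_i^0(x)-\ell_i(x)^2$ has order at least $3e$ for each $i$. It follows that $\ord u=2e$. Thus $\Gamma_0\cdot\cN$ is even in this case too.
\end{proof}

\begin{proposition}\label{prop:parity}
For every curve $\Gamma\subset\cY$ over $\Qbar$,
\begin{equation*}
\Gamma\cdot\cE_1\equiv\Gamma\cdot\cE_2\equiv\dots\equiv\Gamma\cdot\cE_{98}\pmod2.
\end{equation*}
\end{proposition}
\begin{proof}
The variety $\cY$ is defined over $k$, and $\Gal(\Qbar/k)$ permutes the divisors $\cE_j$. For $\gamma$ in this group, Lemma~\ref{lem:eight} applied to $\gamma^{-1}\Gamma$ shows that $\sum_{j\in\gamma J}\Gamma\cdot\cE_j$ is even. By Hypothesis~\ref{hyp:q}, every subset with $8$ elements has the form $\gamma J$. Given $i\neq j$, choose a set $J_0$ of seven other indices, and compare the sums over $J_0\cup\{i\}$ and $J_0\cup\{j\}$.
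\end{proof}

\section{The index problem}

\begin{lemma}\label{lem:even}
Every curve in $\cY_\CC$ has even degree over $B_\CC$.
\end{lemma}
\begin{proof}
Each connected component of the Hilbert scheme of $\cY_\CC$ contains a $\Qbar$-point, and the degree over $B$ is constant on such a component. So it suffices to treat a curve $\Gamma$ over $\Qbar$. By Lemma~\ref{lem:degree} and Proposition~\ref{prop:parity},
\begin{equation*}
\deg(\Gamma/B)\equiv98\,(\Gamma\cdot\cE_1)\equiv0\pmod2.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}[\textbf{Index}]\label{thm:index}
The index of $W_{\CC(t)}$ is $2$.
\end{theorem}
\begin{proof}
A zero-cycle of odd degree on $W_{\CC(t)}$ would give one on the generic fiber of $\cY_\CC\to B_\CC$. Its closure would contradict Lemma~\ref{lem:even}. Thus the index is even.

An $H$-orbit of cardinality $n$ in $Y$ defines a zero-cycle of degree $n$ on $W$. Let $m\in C$ be fixed by $\sigma$. By the parity condition \eqref{eq:sigma}, $q_1$ vanishes on the line $y_1=0$ in $\{m\}\times\PP^2$. Choose a zero $x$ of $q_2$ on this line. Since $q$ is good, $q_3(x)\ne0$, and so $x$ has exactly one preimage in $Y$. The stabilizer of $x$ in $T$ is $\langle\sigma\rangle$. Hence the $H$-orbit of the preimage has cardinality $6$.

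Next, let $x'\in X$ be fixed by $c$. It is not a base point, so it has $1$, $2$, or $4$ preimages in $Y$. One of them is fixed by $c$, and the cardinality of its orbit divides $16$. Therefore the index divides $\gcd(6,16)=2$.
\end{proof}

Theorem~\ref{thm:main} is now proven. The construction also shows that singular fibers are not needed.

\begin{corollary}
There is a smooth projective morphism $\cY_\CC\to B_\CC$ to an elliptic curve, whose fibers are $\cO$-acyclic, simply connected, and have torsion-free cohomology, with the following property. Some Hodge class in $\Hoh_2(\cY_\CC,\ZZ)$ has degree $1$ over $B_\CC$, while every algebraic class has even degree.
\end{corollary}
\begin{proof}
A fiber bundle over a real surface with simply connected fiber has a continuous section. The class of such a section has degree $1$. It is a Hodge class because $\Hoh^2(\cY,\cO_\cY)=\Hoh^2(B,\cO_B)=0$. The remaining claim is Lemma~\ref{lem:even}.
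\end{proof}

The proof for surfaces uses three facts about relatively minimal elliptic fibrations over an algebraically closed field of characteristic zero \cite[Chapter~V]{CD}. First, the multiplicity of a fiber is the order of the class of the generic fiber in the corresponding local Weil--Ch\^atelet group. Second, $\chi(\cO)$ depends only on the Jacobian fibration. Third, over $\PP^1$, with general fiber $F$ and multiple fibers $n_iF_i$, the canonical class is
\begin{equation*}
(\chi(\cO)-2)F+\sum_i(n_i-1)F_i.
\end{equation*}

\begin{theorem}\label{thm:surfaces}
Let $S$ be an $\cO$-acyclic surface over $K$ whose geometric N\'eron--Severi group is torsion-free. If $S$ is not of general type, then $\ind(S)=1$.
\end{theorem}
\begin{proof}
Geometrically rational surfaces have $K$-points \cite{GHS}, and Enriques surfaces have torsion in their N\'eron--Severi groups. By the classification of surfaces, only Kodaira dimension $1$ remains. Zero-cycles on a smooth projective variety can be moved into any dense open set, so the index is a birational invariant, and $S$ may be assumed minimal. Its elliptic fibration is defined over $K$. The base is a conic, hence is $\PP^1_K$ by Tsen's theorem.

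The multiplicities $n_i$ of the geometric multiple fibers are pairwise coprime. Indeed, suppose that $d>1$ divides $n_1$ and $n_2$. Then $(n_1/d)F_1-(n_2/d)F_2$ is torsion in the geometric Picard group, which equals the N\'eron--Severi group. It is not zero, because a function with vertical divisor comes from the base.

Fix a prime $p$, and let $n$ be the product of those $n_i$ that are prime to $p$. Let $S_0$ be the generic fiber of the fibration, and let $S'$ be the relatively minimal model of the genus one curve $\Pic^n(S_0)$. The Weil--Ch\^atelet class of this curve is $n$ times that of $S_0$. So, geometrically, $S'$ has at most one multiple fiber, and $\chi(\cO_{S'})=1$. The canonical bundle formula shows that $-K_{S'}$ is geometrically the class of a non-zero effective divisor. By Castelnuovo's criterion, $S'$ is geometrically rational, and hence $\ind(S')=1$.

The map $x\mapsto[nx]$ gives a rational map $S\dashrightarrow S'$ of degree $n^2$. Move a zero-cycle of degree $1$ on $S'$ into an open set over which this map is finite and flat, and pull it back. It follows that $\ind(S)$ divides $n^2$, so it is prime to $p$.
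\end{proof}

\begin{remark}
The threefold $Y$ itself has non-algebraic integral Hodge classes. Let $E_j$ be the restriction of $\cE_j$ to a fiber $Y$. The class $E_1+E_2$ is not divisible by $2$ in $\Pic(Y)=\Hoh^2(Y,\ZZ)$. Otherwise $Y\setminus E$ would have two distinct connected double covers, whereas its fundamental group is $\ZZ/2$. So some class in $\Hoh_2(Y,\ZZ)$ has odd intersection with $E_1+E_2$. This class is Hodge by Proposition~\ref{prop:acyclic}, and it is not algebraic by Proposition~\ref{prop:parity}. In particular, $Y$ has no integral decomposition of the diagonal \cite{Vo}.
\end{remark}

The example therefore does not decide the following version of the problem.

\begin{question}
Let $W$ be a smooth, projective, geometrically connected variety over $K$ such that $W_{\overline K}$ has an integral Chow-theoretic decomposition of the diagonal. Is $\ind(W)=1$?
\end{question}

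\end{document}
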